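\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\M}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{On the problem of detecting linear dependence\\ for semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semi-abelian variety over a number field, let $R$ be a rational point and let $\Lambda$ be a finitely generated group of rational points. We give a necessary and sufficient condition, in terms of Hodge theory, for $R$ to lie in $\Lambda$ modulo almost all primes. We then determine all $G$ for which this forces $R\in\Lambda$ over every number field of definition, and we do the same for the conclusions up to torsion and up to a multiple. We also solve Kowalski's problem on cyclic $\Lambda$: the local-global principle holds if and only if $G$ contains no extension of a CM elliptic curve by $\Gm$ other than those isogenous to the product.
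\end{abstract}

\section{Introduction}

The problem of detecting linear dependence asks whether membership in a finitely generated group of rational points can be recognized from the reductions.

\begin{quest}\label{question}
Let $G$ be a semi-abelian variety over a number field $K$, an extension of an abelian variety $A$ by a torus $T$. Take $R\in G(K)$ and a finitely generated subgroup $\Lambda\subseteq G(K)$. Assume that $R$ is \emph{locally in} $\Lambda$, meaning that $(R\bmod\fp)\in(\Lambda\bmod\fp)$ outside a finite set of primes $\fp$. Which of the following conclusions can be drawn?
\[
(1)\ R\in\Lambda;\qquad (2)\ R\in\Lambda+G(K)_{\mathrm{tors}};\qquad (3)\ \text{a non-zero multiple of $R$ is in }\Lambda.
\]
\end{quest}

The hypothesis is not affected by a finite extension of $K$. We say that $G$ satisfies \emph{principle} $(i)$ if conclusion $(i)$ is valid for all $R$ and $\Lambda$ over all finite extensions of $K$.

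We characterize the points that are locally in any given $\Lambda$ (Theorem~\ref{criterion}). We determine the semi-abelian varieties satisfying each of the three principles (Theorem~\ref{classification}), and those for which (1) holds when $\Lambda$ is cyclic (Theorem~\ref{cyclic}). All results are unconditional.

Gajda raised the question for abelian varieties in 2002, and its history is surveyed in \cite{Psurvey}. The earlier answers known to us concern groups isogenous to $A\times T$. They compare with ours as follows.

\begin{itemize}
\item Schinzel \cite{Schinzel} proved (1) for $\Gm$ and disproved it for $\Gm^2$. Weston \cite{Weston} proved (2) for abelian varieties with commutative endomorphism ring. Banaszak and Kraso\'n \cite{BK} proved (2) for abelian varieties in which each simple factor $B$ occurs at most $h$ times, where $h$ is the dimension of $H_1(B(\C),\Q)$ over $\End B\otimes\Q$. Jossen \cite{Jdetect} proved (1) for geometrically simple abelian varieties. There are counterexamples on powers of elliptic curves \cite{JP,BK}. For $A$ and for $A\times\Gm$, Theorem~\ref{classification} says that each of the three principles is equivalent to the bound of \cite{BK}.

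\item Non-split extensions obey different laws, which depend on the Albert types of the simple factors. For example, let $G$ be the extension of $B^n$ by $\Gm$ defined by $n\geq1$ points of an elliptic curve $B$ that are independent over $\End B$. The principles hold exactly in the following ranges.
\[
\begin{array}{l|ccc}
&(1)&(2)&(3)\\ \hline
B\text{ without CM}&n\leq3&n\leq5&n\leq5\\
B\text{ with CM}&\text{never}&n=1&n\leq2
\end{array}
\]
So the three principles are distinct. Moreover, (1) can hold for $G$ and fail for $A$, and it can fail for $G$ and hold for both $A$ and $T$.

\item Kowalski \cite{Kowalski} asked for which algebraic groups (1) holds when $\Lambda$ is cyclic. He proved it for elliptic curves and showed that it fails for groups containing $\mathbb G_a$. Perucca \cite{Perucca} proved it for every product $A\times T$, leaving the non-split semi-abelian varieties open. An affirmative answer for these was claimed in the preprint \cite{Jpreprint}, whose main statement is contradicted by \cite{JP}. We show that the answer is negative already in dimension $2$, and that a single family of surfaces accounts for every failure.

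\item Pink \cite{Pink} and Perucca \cite{Pvaluations} showed how to prescribe the $\ell$-primary parts of reductions on abelian varieties and on products $A\times T$. Theorem~\ref{criterion} rests on a description of these parts for every semi-abelian variety.
\end{itemize}

Our classification extends at once to connected commutative algebraic groups. Such a group contains $\mathbb G_a$ unless it is semi-abelian, and $\mathbb G_a$ violates (3): the point $\sqrt6$ is locally in $\Z+\Z\sqrt2+\Z\sqrt3$, because the residue fields of $\Q(\sqrt2,\sqrt3)$ have degree at most $2$.

The use of $1$-motives for this problem, and of linear forms on their Tate modules, is due to Jossen \cite{Jpreprint,Jdetect}. His theorem on their Galois images \cite{JMT} is our main arithmetic input. The points responsible for the behaviour of non-split groups are the deficient points, or Ribet points, of Jacquinot and Ribet \cite{JR}; see \cite{Bertolin,JMT} for their relation to Mumford--Tate groups. Their quadratic behaviour above torsion points was found by Bertrand and Edixhoven \cite{BE}. Their torsion translates were recently used by Nguyen-Dang \cite{ND} to study orders of reductions.

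\section{Preliminaries}\label{prelim}

We embed $\bar K$ in $\C$. Simple factors, endomorphisms and isogenies are taken over $\bar K$. For a $\Q$-vector space $H$ we write $H_k=H\otimes k$ and $H_\ell=H\otimes\Q_\ell$. For a finitely generated group $N$ we write $N_\ell=N\otimes\Z_\ell$.

Let $L$ be the kernel of $\exp:\Lie G(\C)\to G(\C)$ and put $V=\Q L$, so that $V/L$ is the torsion subgroup. A \emph{space of logarithms} is a finite-dimensional $\Q$-subspace $H\supseteq V$ of $\Lie G(\C)$ with $\exp H\subseteq G(\bar K)$. Choose a basis $x_1,\dots,x_s$ of a complement of $V$ in $H$. Then $H$ is the Hodge realization of the $1$-motive $[\Z^s\to G]$ given by the points $\exp x_i$ \cite[\S10]{Deligne}, with
\[
W_{-1}=V,\qquad W_{-2}=H_1(T(\C),\Q),\qquad F^0=\ker\bigl(H_\C\to\Lie G(\C)\bigr).
\]
When the $\exp x_i$ are $K$-rational, the Galois group of $K$ acts on $H_\ell$. The action is trivial on $H_\ell/V_\ell$ and is compatible with the action on $H_\ell/L_\ell=\exp(H)\otimes\Z_\ell$.

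Let $\M$ be the Mumford--Tate group of $H$; see \cite{Andre}. Its representations are the mixed Hodge structures in the Tannakian category generated by $H$. Its unipotent radical $U$ is the kernel of its action on $\mathrm{Gr}^WH$. Since $H\cap F^0=0$, \emph{no non-zero vector of $H$ is fixed by $\M$}.

A \emph{splitting} over a field $k\supseteq\Q$ is a grading $H_k=H^0\oplus H^{-1}\oplus H^{-2}$ of the weight filtration such that the cocharacter acting by $t^i$ on $H^i$ has values in $\M_k$. The centralizer $\M_0$ of this cocharacter is a Levi subgroup, and it acts trivially on $H^0$. By the existence and conjugacy of Levi subgroups, there is a splitting over $\Q$, and $U(k)$ permutes the splittings over $k$ transitively. Hence every splitting of a substructure or a quotient of $H$ is induced by one of $H$.

We call the projection $r:H_k\to V_k$ along $H^0$ an \emph{admissible retraction}. As $U$ is an affine space, the admissible retractions over $\Q$ are dense among those over $\Q_\ell$. We put
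\[
C(k)=\{\mu\circ r:\ \mu\in V_k^*,\ r\text{ admissible over }k\}\subseteq H_k^*.
\]
This cone is the image of the $k$-points of an affine space under a polynomial map defined over $\Q$.

\begin{thm}[Deligne and Brylinski \cite{Brylinski}, Jossen \cite{JMT}]\label{galois}
Let $H$ be the Hodge realization of a $1$-motive over a finitely generated field $K'\subseteq\C$. An open subgroup of the Galois group of $K'$ acts on $H_\ell$ through $\M(\Q_\ell)$. If $K'$ is a number field, the Galois image contains an open subgroup of $U(\Q_\ell)$.
\end{thm}

The next lemma is well known; see \cite{Andre}.

\begin{lem}\label{abelian}
Suppose that $G=A$ and that $H$ is stable under $\mathcal E=\End A\otimes\Q$. Then every $\mathcal E_k$-stable complement of $V_k$ in $H_k$ is the kernel of an admissible retraction.
\end{lem}
\begin{proof}
The actions of $\mathcal E$ and $\M$ commute. Fix a splitting over $\Q$. Then $\Lie U$ is a Hodge substructure of $\Hom_{\mathcal E}(H^0,V)$, and we must prove equality. Otherwise, by semisimplicity, some non-zero morphism of Hodge structures $\Hom_{\mathcal E}(H^0,V)\to V$ kills $\Lie U$. Since $\mathcal E$ is the endomorphism algebra of the Hodge structure $V$, this morphism is the evaluation at some $y\in H^0$. Then $y$ is a non-zero vector fixed by $\M$, a contradiction.
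\end{proof}

Now let $B$ be a simple abelian variety. Put
\[
D=\End B\otimes\Q,\qquad E=H_1(B(\C),\Q),\qquad h=\dim_DE,
\]
and let $\eps=1,\,0,\,-2,\,-1$ according as $B$ has Albert type I, II, III, IV \cite[\S21]{Mumford}. A polarization gives the Rosati involution $*$ and a non-degenerate skew-hermitian form $\form{\ }{\ }:E\times E\to D$. The morphisms of Hodge structures $E\otimes E\to\Q(1)$ are the maps $\Tr(\delta\form xy)$ with $\delta\in D$, where $\Tr$ is the reduced trace to $\Q$. For tuples $a,b$ of vectors, $\form ab$ denotes the matrix $(\form{a_i}{b_j})$.

Let $F$ be the field of central elements of $D$ fixed by $*$. The letter $v$ denotes a finite place of $F$ or an embedding $F\to\C$; in the second case $F_v=\C$. Put $D_v=D\otimes_FF_v$ and $E_v=E\otimes_FF_v$.

A \emph{form of rank $s$} is a skew-hermitian form on $D_v^s$. It is \emph{regular} if it is non-degenerate or, in type I with $s$ odd, if its radical is a line. Regular forms are dense, and their isometry classes are open. The \emph{index} of a form is the largest rank of a free totally isotropic submodule.

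Over $\C$ the rank determines a regular form. At finite places, Morita equivalence gives the following description \cite[Chapters 6 and 10]{Scharlau}.
\begin{itemize}
\item In types I and II the rank determines a regular form.
\item In type III with $D_v$ split, forms of rank $s$ correspond to quadratic forms of dimension $2s$. The anisotropic ones have dimension at most $4$, and exactly one has dimension $4$. If $D_v$ is not split, anisotropic forms have rank at most $3$, and a form of rank $2$ with square discriminant is hyperbolic.
\item In type IV, if $v$ splits in the centre of $D$, the rank determines a regular form. Otherwise forms of rank $s$ correspond to hermitian forms of dimension $ds$ over a quadratic extension of $F_v$, where $d$ is the degree of $D$ over its centre. There are two classes in each positive dimension, and the anisotropic ones have dimension at most $2$.
\end{itemize}

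\begin{lem}\label{index}
Let $j\geq1$. All regular forms of rank $s$, at all finite places, have index at least $j$ if and only if $s\geq2j-\eps$. Over $\C$ the corresponding condition is $s\geq2j-\max(\eps,0)$.
\end{lem}
\begin{proof}
In type I the index is $\lceil s/2\rceil$. In the other cases where the rank determines the form, it is $\lfloor s/2\rfloor$.

In type III with $D_v$ split, we need the quadratic form to have Witt index at least $2j$. The least possible Witt index is $\max(s-2,0)$, which gives $s\geq2j+2$. This suffices also when $D_v$ is not split, since there the index is at least $(s-3)/2$.

In type IV at a non-split place, we need Witt index at least $dj$. The Witt index is at least $(ds-2)/2$, with equality for some form when $ds$ is even and positive. This gives $s\geq2j+1$.
\end{proof}

\section{An application of the Kummer theory of $1$-motives}

\begin{thm}\label{criterion}
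Let $G$, $R$ and $\Lambda$ be any semi-abelian variety, point and finitely generated subgroup over a number field $K$. Let $H$ be a space of logarithms containing $N=\exp^{-1}(\Lambda)$ and a logarithm $x$ of $R$. The following are equivalent.
\begin{itemize}
\item[(a)] $R$ is locally in $\Lambda$.
\item[(b)] $(R\bmod\fp)\in(\Lambda\bmod\fp)$ for a set of primes of density $1$.
\item[(c)] $r(x)\in r(N)$ for every admissible retraction $r$ over $\Q$.
\item[(d)] For every prime number $\ell$, each $\lambda\in C(\Q_\ell)$ with $\lambda(N)\subseteq\Z_\ell$ satisfies $\lambda(x)\in\Z_\ell$.
\end{itemize}
\end{thm}

An admissible retraction over $\Q$ induces a homomorphism from $\exp(H)=H/L$ to the torsion subgroup $V/L$. Condition (c) says that all these homomorphisms send $R$ into the image of $\Lambda$. It involves neither $K$ nor the Galois action.

We enlarge $K$ so that the points $\exp x_i$ are $K$-rational. Call $\fp$ \emph{good} if, locally at $\fp$, the group $G$ extends to an extension of an abelian scheme by a torus and the $\exp x_i$ extend to sections. Fix a prime of $\bar K$ above a good $\fp$, of residue characteristic $p$. Every point of $\exp(H)$ can be reduced modulo this prime. Tensoring with $\Z_\ell$, we get a map $\kappa_\ell$ from $H_\ell$ to the $\ell$-primary part of $G(\bar{\mathbb F}_p)$. If $\ell\neq p$, the kernel of $\kappa_\ell$ on $V_\ell$ is $L_\ell$.

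For a Galois element $\sigma$ such that $\sigma-1$ is invertible on $V_\ell$, we put
\[
r_\sigma=\bigl((\sigma-1)|_{V_\ell}\bigr)^{-1}\circ(\sigma-1):H_\ell\to V_\ell .
\]
This is the projection along $\ker(\sigma-1)$, and it depends continuously on $\sigma$.

\begin{lem}\label{frobenius}
For every good prime and every $\ell$ there is an admissible retraction $r$ over $\Q_\ell$ with $\kappa_\ell=\kappa_\ell\circ r$. If $\ell\neq p$, one can take $r=r_\sigma$ for a Frobenius element $\sigma$.
\end{lem}
\begin{proof}
Let $\ell\neq p$, and let $q$ be the norm of $\fp$. The eigenvalues of $\sigma$ on $\mathrm{Gr}^W_iH_\ell$ have complex absolute value $q^{-i/2}$, so $r_\sigma$ is defined. The image of $\ker(\sigma-1)$ under $\kappa_\ell$ is a divisible subgroup of the finite group $G(\mathbb F_q)$, hence zero. Thus $\kappa_\ell=\kappa_\ell\circ r_\sigma$.

By Theorem~\ref{galois}, a power $\gamma$ of $\sigma$ acts through $\M(\Q_\ell)$. Fix a splitting and write $\gamma=u\gamma_0$ with $u\in U(\Q_\ell)$ and $\gamma_0\in\M_0(\Q_\ell)$. The weights of $\Lie U$ are $-1$ and $-2$, so $\mathrm{Ad}(\gamma_0)-1$ is invertible on it. Solving first in weight $-1$ and then in weight $-2$, we find that $\gamma$ is conjugate to $\gamma_0$ under $U(\Q_\ell)$. So $\ker(\sigma-1)=\ker(\gamma-1)$ is the weight $0$ part of a splitting.

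Now let $\ell=p$. A torus over $\bar{\mathbb F}_p$ has no point of order $p$, so $\kappa_p$ factors through the image of $H_p$ in the corresponding space for $A$. Splittings lift from quotients and restrict to substructures. We may therefore assume that $G=A$ and that $H$ is stable under $\mathcal E$. Consider the $\mathcal E_p$-linear map
\[
H_p\to\Hom\bigl(\Q_p,A(\bar{\mathbb F}_p)[p^\infty]\bigr),\qquad y\mapsto\bigl(t\mapsto\kappa_p(ty)\bigr).
\]
It is surjective on $V_p$, because the $p^j$-torsion of an abelian scheme is finite and flat. As $\mathcal E_p$ is semisimple, its kernel contains an $\mathcal E_p$-stable complement of $V_p$. Lemma~\ref{abelian} concludes the proof.
\end{proof}

\begin{lem}\label{realize}
Every admissible retraction over $\Q_\ell$ equals $r_\sigma$ for some Galois element $\sigma$.
\end{lem}
\begin{proof}
Take $\gamma$ as in the previous proof. The given retraction is $ur_\gamma u^{-1}$ for some $u\in U(\Q_\ell)$. The Galois image is profinite, so $\gamma^{j!}\to1$ as $j\to\infty$. Hence the commutator $u\gamma^{j!}u^{-1}\gamma^{-j!}$ tends to $1$ in $U(\Q_\ell)$. By Theorem~\ref{galois} it lies in the Galois image for large $j$. Then so does $\sigma=u\gamma^{j!}u^{-1}$, and $r_\sigma=ur_\gamma u^{-1}$.
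\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Since $L\subseteq N$, the group $r(N_\ell)$ is a lattice containing $L_\ell$. By duality, (d) says that
\begin{equation}\label{local}\tag{$*$}
r(x)\in r(N_\ell)
\end{equation}
for all $\ell$ and all admissible $r$ over $\Q_\ell$. Condition \eqref{local} is unchanged if we replace $r$ by a retraction $r'$ with $(r-r')(N+\Z x)\subseteq L_\ell$. It is therefore locally constant in $r$, and (c) is equivalent to (d) by density.

Assume (d). By Lemma~\ref{frobenius}, $\kappa_\ell(x)\in\kappa_\ell(N_\ell)$ for every good prime and every $\ell$. This gives (a), which implies (b).

Suppose that \eqref{local} fails for some $\ell$ and $r$. By Lemma~\ref{realize} it fails for $r_\sigma$ with $\sigma$ in a non-empty open subset of the Galois group. By Chebotarev's theorem and Lemma~\ref{frobenius}, $\kappa_\ell(x)\notin\kappa_\ell(N_\ell)$ for a set of primes of positive density. So (b) fails.
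\end{proof}

\section{An extension of results by Jossen and by Banaszak and Kraso\'n}

For a simple factor $B$ of $A$, let $n$ be its multiplicity in $A$ and let $f$ be its multiplicity in the largest abelian subvariety of $G$. Put $e=n-f$. Thus $G$ is isogenous to $A\times T$ exactly when $e=0$ for all $B$. The numbers $h$ and $\eps$ were defined in Section~\ref{prelim}. We call $B$ \emph{exceptional} if it has type III, $(h,e,f)=(2,1,0)$, and $E_v$ is hyperbolic at every finite place $v$.

\begin{thm}\label{classification}
Let $G$ be a semi-abelian variety over a number field. All three principles fail if $\dim T\geq2$, or if $f>h$ for some simple factor of $A$. In the remaining cases:
\begin{itemize}
\item principle \textup{(1)} holds if and only if each simple factor satisfies $e=0$ or $n\leq h+\eps$, or is exceptional;
\item principle \textup{(2)} holds if and only if each simple factor satisfies $e\leq h$ or $n\leq2h+\eps$;
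\item principle \textup{(3)} holds if and only if each simple factor satisfies $n\leq2h+\max(\eps,0)$.
\end{itemize}
\end{thm}

We first translate the principles into density statements for the cone $C$, and then compute this cone with Gram matrices. We say that a principle \emph{holds for $H$} if its conclusion is valid for all $R$ and $\Lambda$ in $\exp(H)$. Write $V^\perp\subseteq H^*$ for the annihilator of $V$.

\begin{lem}\label{cone}
Principle \textup{(1)} holds for $H$ if and only if $C(\Q_\ell)$ is dense in $H_\ell^*$ for every $\ell$. Principle \textup{(2)} holds for $H$ if and only if the closure of $C(\Q_\ell)$ contains $V_\ell^\perp$ for every $\ell$. Principle \textup{(3)} holds for $H$ if and only if the closure of $C(\C)$ contains $V_\C^\perp$.
\end{lem}
\begin{proof}
In the notation of Theorem~\ref{criterion}, the three conclusions read $x\in N$, $x\in N+V$ and $x\in\Q N$.

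If $x\notin N$, there are a prime $\ell$ and a form $\lambda\in H_\ell^*$ which is integral on $N$ and not on $x$. If $x\notin N+V$, we can choose $\lambda\in V_\ell^\perp$. These are open conditions on $\lambda$. So if $\lambda$ is in the closure of $C(\Q_\ell)$, then $R$ is not locally in $\Lambda$. This proves sufficiency for (1) and (2).

If $x\notin\Q N$, take $\lambda\in H^*$ with $\lambda(N)=0$ and $\lambda(x)=1$. Then $\lambda\in V^\perp$. Suppose that $\lambda$ is in the closure of $C(\C)$, which equals its Zariski closure. In the affine space parametrizing $C$ there is then a curve over $\bar\Q$ whose image has $\lambda$ in its closure. Expand this curve at a suitable point of its smooth completion and truncate. We get a vector of Laurent polynomials in $t$, with coefficients in a number field, whose image is $\lambda+O(t)$. Choose $\ell$ totally split in that field and let $t\to0$ in $\Q_\ell$. Then $\lambda$, and hence $\lambda/\ell$, is in the closure of $C(\Q_\ell)$. So $R$ is not locally in $\Lambda$.

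Conversely, suppose that one of the closure conditions fails. Then it fails at a non-zero rational form $\lambda$, which lies in $V^\perp$ in cases (2) and (3). Choose a basis $y_0,\dots,y_s$ of $H$ with $\lambda(y_0)=1$ and $\lambda(y_i)=0$ for $i\geq1$.

In cases (1) and (2), the line through $\lambda$ is outside the closure of the image of $C(\Q_\ell)$ in projective space. So there is a power $M$ of $\ell$ such that
\[
|\nu(My_0)|_\ell\leq\max_{i\geq1}|\nu(y_i)|_\ell\qquad\text{for all }\nu\in C(\Q_\ell).
\]
Let $x=My_0$, and let $N$ be generated by $\ell x,y_1,\dots,y_s$. Divide $x$ and $N$ by the same integer so that $L\subseteq N$. Condition (d) holds at $\ell$ by the inequality, and it holds trivially at the other primes. But $x\notin N+\ker\lambda$, so $\exp x$ and $\exp N$ form a counterexample.

In case (3), there is a homogeneous polynomial in the coordinates $\nu(y_i)$, with integer coefficients, which vanishes on $C$ and has a value $M\neq0$ at $\lambda$. It shows that $M\nu(y_0)$ is integral over $\Z[\nu(y_1),\dots,\nu(y_s)]$ for every $\ell$ and every $\nu\in C(\Q_\ell)$. We may choose $y_1,\dots,y_s$ so that the group $N$ they generate contains $L$. Then $x=My_0$ satisfies (d), and $x\notin\Q N$.
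\end{proof}

Fix a splitting over $\Q$. Write it as $H=Y\oplus X\oplus Z$, in weights $0,-1,-2$, and write $\Lie U=\fn\oplus\fz$, in weights $-1,-2$. These summands are representations of $\M_0$, hence pure Hodge structures, and $X\cong H_1(A(\C),\Q)$. \emph{Until the proof of Theorem~\ref{classification} we assume that $\dim T\leq1$.} Define
\[
Y_0=\{y\in Y:\fz y=0\},\qquad
S=\{\phi\in\Hom_{\M_0}(\fn,X):\ \xi\phi(\xi')=\xi'\phi(\xi)\text{ for all }\xi,\xi'\in\fn\}.
\]
If $y\in Y_0$, the map $\xi\mapsto\xi y$ belongs to $S$, because $[\fn,\fn]\subseteq\fz$. This embeds $Y_0$ in $S$, since $H$ has no non-zero fixed vector. For $k=\Q_\ell$ or $k=\C$, define
\[
\Phi:V_k^*\times\fn_k\to S_k^*,\qquad \Phi(\mu,\xi)(\phi)=\mu\bigl(\phi(\xi)+\tfrac12\xi\phi(\xi)\bigr),
\]
and let $\Phi_0(\mu,\xi)$ be the restriction of $\Phi(\mu,\xi)$ to $Y_{0,k}$.

\begin{lem}\label{phi}
The cone $C(k)$ is dense in $H_k^*$ if and only if $(\mu,\xi)\mapsto(\mu,\Phi_0(\mu,\xi))$ has dense image. The closure of $C(k)$ contains $V_k^\perp$ if and only if $\Phi_0$ has dense image.
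\end{lem}
\begin{proof}
A form $\lambda$ lies in $C(k)$ exactly when it vanishes on $\exp(\xi+\zeta)Y_k$ for some $\xi\in\fn_k$ and $\zeta\in\fz_k$. This means that
\[
\lambda(y)=-\lambda\bigl(\xi y+\tfrac12\xi^2y+\zeta y\bigr)\qquad\text{for all }y\in Y.
\]
As $\dim Z\leq1$, we have $\fz=\Hom(Y/Y_0,Z)$. If $\lambda$ is injective on $Z_k$, we can therefore solve for $\zeta$ as soon as the equation holds on $Y_0$. The forms on $V_k$ that are injective on $Z_k$ are dense. Hence the closure of $C(k)$ is the inverse image, under $H_k^*\to V_k^*\times Y_{0,k}^*$, of the closure of the set of pairs $(\mu,-\Phi_0(\mu,\xi))$.

This gives the first assertion and the necessity in the second. For sufficiency, note that $\Phi_0$ does not change when $(\mu|_X,\mu|_Z,\xi)$ is replaced by $(t\mu|_X,t^2\mu|_Z,\xi/t)$, and let $t\to0$.
\end{proof}

The following lemma is a form of the construction of Ribet points.

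\begin{lem}\label{ribet}
Every space of logarithms $H'$ is contained in a space of logarithms $H$, with the same Mumford--Tate group, such that $Y_0=S$ and $H=H'+Y_0$.
\end{lem}
\begin{proof}
Form $\M$, $\fn$, $\fz$ and $S$ for $H'$. Extend the action of $\M$ to $H'\oplus S$ as follows: $\M_0$ fixes $S$, the space $\fz$ kills $S$, and $\xi\cdot\phi=\phi(\xi)$ for $\xi\in\fn$. The conditions defining $S$ say exactly that this is a representation. It is thus a mixed Hodge structure, an extension by $V$ of a structure of type $(0,0)$. Consequently
\[
(H'\oplus S)_\C/F^0=V_\C/F^0=\Lie G(\C).
\]
Let $H$ be the image of $H'\oplus S$ in $\Lie G(\C)$, which is its quotient by the fixed vectors. Then $H$ contains $H'$, has Mumford--Tate group $\M$, and satisfies $Y_0=S$ and $H=H'+Y_0$.

It remains to prove that the points of $\exp(H)$ are algebraic. Let $K'\subseteq\C$ be a finitely generated field of definition of a $1$-motive with realization $H$, so large that its Galois group acts through $\M(\Q_\ell)$. The Galois group of $K'\bar K$ acts trivially on $H'_\ell$, on which $\M$ is faithful. So it acts trivially on $H_\ell$. Hence the points $\exp x_i$ defining the $1$-motive are divisible by every power of $\ell$ in $G(K'\bar K)$.

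The group $A(K'\bar K)/A(\bar K)$ is free abelian by the Lang--N\'eron theorem, and $T(K'\bar K)/T(\bar K)$ is free abelian by taking divisors. So $G(K'\bar K)/G(\bar K)$ is free abelian, and $\exp x_i\in G(\bar K)$.
\end{proof}

We now write $\Phi$ in coordinates. Put
\[
X''=\{w\in X:\fn w=0\},\qquad \fn''=\{\xi\in\fn:\xi X=0\},
\]
and choose $\M_0$-stable complements $X'$ and $\fn'$. The space $X''$ is the largest substructure of $V$ that is pure of weight $-1$. So it is the homology of the largest abelian subvariety of $G$. The pairing $\fn'\times X'\to Z$ is perfect, and $\fn''\subseteq\Hom(Y,X)$. We can thus identify
\[
X''=\bigoplus_BE^f,\qquad \fn'=\bigoplus_BE^e,\qquad \fn''=\bigoplus_BE^m,
\]
where the multiplicity $m$ depends on $B$ and on $H$.

The symmetry condition defining $S$ forces $\phi(\fn'')\subseteq X''$. Therefore $S$ is the direct sum of three spaces: the symmetric morphisms $\fn'\otimes\fn'\to Z$, the space $\Hom_{\M_0}(\fn',X'')$, and the space $\Hom_{\M_0}(\fn'',X'')$. For each $B$, these are the skew-hermitian $e\times e$ matrices, the $e\times f$ matrices and the $m\times f$ matrices over $D$. For instance, $(\delta_{ij})$ corresponds to the morphism $\sum\Tr(\delta_{ij}\form{b_i}{b'_j})$, which is symmetric exactly when $\delta_{ji}=-\delta_{ij}^*$. The trace identifies each of these matrix spaces with its dual.

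Write $\xi=(b,c)\in\fn'_k\oplus\fn''_k$, and identify $Z$ with $\Q$ if $T\neq0$. A form $\mu$ is given by a scalar $t$ on $Z$, by the pairing with an element $b'\in\fn'_k$ on $X'$, and by $w\mapsto\sum\Tr\form{w_j}{a_j}$ on $X''$. Up to a factor $\frac12$ in the first entry, the $B$-component of $\Phi(\mu,\xi)$ is
\begin{equation}\label{gram}\tag{$**$}
\bigl(\form b{b'}+\form{b'}b+t\form bb,\ \ \form ba,\ \ \form ca\bigr).
\end{equation}
This leads us to consider, for $a\in E_v^f$, $b,b'\in E_v^e$ and $c\in E_v^m$, the maps
\begin{align*}
\Psi_1(a,b,c)&=\bigl(a,\ \form bb,\ \form ba,\ \form ca\bigr),\\
\Psi_2(a,b,b',c)&=\bigl(\form b{b'}+\form{b'}b,\ \form ba,\ \form ca\bigr).
\end{align*}
In both targets, the $e\times e$ entry ranges over the skew-hermitian matrices.

\begin{lem}\label{reduction}
Let $v$ range over the places above $\ell$ if $k=\Q_\ell$, and over the complex embeddings if $k=\C$. The map $(\mu,\xi)\mapsto(\mu,\Phi(\mu,\xi))$ has dense image if and only if $\Psi_1$ has dense image for all $B$ and $v$. The map $\Phi$ has dense image if and only if $\Psi_2$ has dense image for all $B$ and $v$.
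\end{lem}
\begin{proof}
If $T=0$, there is nothing to prove. Otherwise, replacing $b'$ by $b'-\frac t2b$ removes $t$ from \eqref{gram} and gives the second assertion.

For the first, $\Phi$ is linear in $\mu$, so we may restrict to $t=1$. The first two entries of \eqref{gram} are then
\[
\form{b+b'}{b+b'}-\form{b'}{b'}\qquad\text{and}\qquad\form{b+b'}a-\form{b'}a .
\]
The subtracted terms depend only on $\mu$, so a homeomorphism of the target removes them. Now take $b+b'$ as the new variable.
\end{proof}

\begin{lem}\label{psitwo}
If $f>h$ and $m>h$, then $\Psi_2$ does not have dense image at any $v$. Suppose that $f\leq h$. Then $\Psi_2$ has dense image at all finite places if and only if $e\leq h$ or $n\leq2h+\eps$. It has dense image over $\C$ if and only if $n\leq2h+\max(\eps,0)$.
\end{lem}
\begin{proof}
The matrix $\form ca$ defines a map $D_v^m\to D_v^f$ which factors through $E_v\cong D_v^h$. This proves the first assertion. If $f\leq h$, the map $\form{\,\cdot\,}a:E_v\to D_v^f$ is onto for a dense set of $a$, and for these $a$ the matrix $\form ca$ is arbitrary. So we may ignore the last entry.

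View $b$ as a linear map $D_v^e\to E_v$. The first two entries of $\Psi_2$ are a form $\Omega$ on $D_v^e$ and a linear map $\eta:D_v^e\to D_v^f$. Fix $b$. As $a$ varies, $\eta$ runs over all maps that vanish on $\ker b$. As $b'$ varies, $\form b{b'}$ runs over all sesquilinear forms that vanish when the first argument is in $\ker b$. So $\Omega$ runs over all forms for which $\ker b$ is totally isotropic.

If $e\leq h$, we can take $b$ injective, and every pair $(\Omega,\eta)$ is attained. Let $e>h$. The possible kernels of $b$ are the submodules containing a free module of rank $e-h$. So $(\Omega,\eta)$ is attained exactly when $\Omega|_{\ker\eta}$ has index at least $e-h$.

On a dense open set of pairs, $\eta$ is onto and $\Omega|_{\ker\eta}$ is regular of rank $e-f$. Its isometry class is locally constant there, and every class occurs. We conclude by Lemma~\ref{index} with $s=e-f$ and $j=e-h$. Over $\C$, note that $e\leq h$ already implies $n\leq2h$.
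\end{proof}

\begin{lem}\label{psione}
Suppose that $f\leq h$. Then $\Psi_1$ has dense image at all finite places if and only if $e=0$, or $n\leq h+\eps$, or $B$ is exceptional.
\end{lem}
\begin{proof}
As before we may ignore $c$, which settles the case $e=0$. Let $e\geq1$. We ask whether $\form bb=\Omega$ and $\form ba=\eta$ can be solved for a dense set of triples $(a,\Omega,\eta)$.

\emph{Type I.} The triple prescribes the Gram matrix $\Theta$ of $(a,b)$, an alternating form on $F_v^f\oplus F_v^e$. Every alternating form arises in this way, because $f\leq h$. Recall that $h$ is even. If $n\geq h+2$, then $\Theta$ has rank greater than $h$ on a non-empty open set of triples, and there is no solution.

If $n\leq h+1$, then $\Theta$ has rank at most $h$, so the quotient by its radical embeds isometrically in $E_v$. For a dense set of triples, the $a_i$ are independent and the radical meets $F_v^f$ trivially; here we use $e\geq1$. By Witt's theorem, we can then choose the embedding so that it sends the basis of $F_v^f$ to $a$. The image of the basis of $F_v^e$ is a solution.

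\emph{Types II, III and IV.} For a dense open set of $a$, the form $\form aa$ is regular. Let $E_a$ be the orthogonal complement of $a$, of rank $h-f$. The matrix $\eta$ determines the projection $b_1$ of $b$ onto the span of $a$. What remains is to represent $\Omega'=\Omega-\form{b_1}{b_1}$ by $E_a$. Isometry classes of regular forms are open. So $\Psi_1$ has dense image exactly when every such $E_a$ represents every regular form $\Omega'$ of rank $e$.

By Witt cancellation, $E_a$ represents $\Omega'$ if and only if $E_a\perp(-\Omega')$ has index at least $e$. By Lemma~\ref{index} this always holds when $h-f+e\geq2e-\eps$, that is, when $n\leq h+\eps$.

Suppose that $n>h+\eps$. If $n>h$, the rank of $\Omega'$ exceeds that of $E_a$. If $n=h$, the type is III or IV and $\Omega'$ must be isometric to $E_a$; but at a suitable place there is more than one class.

There remains type III with $n=h-1$. Take $v$ with $D_v$ split, and view $E_a$ and $\Omega'$ as quadratic forms of dimensions $2e+2$ and $2e$. Let $\mathcal N\cong-\mathcal N$ be the anisotropic form of dimension $4$. Then $E_a$ fails to represent $\Omega'$ exactly when $\Omega'$ is Witt equivalent to $E_a\perp\mathcal N$. Such an $\Omega'$ exists if $e\geq2$. If $e=1$, it exists if and only if $E_a$ is not hyperbolic.

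If $e=1$ and $f\geq1$, the quadratic form $E_v$ has dimension at least $6$. The complement of a non-degenerate subspace of dimension $3$ then represents at least two square classes. So we can choose $a$ such that $E_a$ has non-square discriminant and is not hyperbolic.

Finally let $(h,e,f)=(2,1,0)$. Density requires $E_v$ to be hyperbolic at every finite place where $D$ splits. In that case the discriminant of $E$ is a square at almost all places, hence a square in $F$. So $E_v$ is hyperbolic at every finite place, and $B$ is exceptional. Conversely, a hyperbolic form of rank $2$ represents every form of rank $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The principles pass to algebraic subgroups. If $\dim T\geq2$, it suffices to disprove (3) for $\Gm^2$, for which we recall a variant of Schinzel's example \cite[p.~419]{Schinzel}. Take
\[
\Lambda=\{(2^i3^j,\,2^j3^l):i,j,l\in\Z\},\qquad R=(1,2).
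\]
No non-zero multiple of $R$ is in $\Lambda$. Modulo a prime $p>3$, write $2=g^a$ and $3=g^b$ with coprime integers $a,b$. Solve $ta^2+lb=a$, and put $i=-tb$ and $j=ta$. The corresponding point of $\Lambda$ reduces to $R$.

Now let $\dim T\leq1$. Suppose that $G$ contains an abelian variety $B'$ isogenous to $B$. The group $B'(\bar K)$ has infinite rank \cite{FJ}, and the weight $0$ part of $H\cap\Lie B'(\C)$ embeds in $\Hom_{\M_0}(\fn,E)$. So, by enlarging $H$, we can make the multiplicity $e+m$ of $E$ in $\fn$ as large as we wish.

Together with Lemma~\ref{ribet}, this shows that every space of logarithms is contained in one for which $Y_0=S$, and $m>h$ whenever $f\geq1$. It suffices to test the principles on such spaces. For them $\Phi_0=\Phi$, so Lemmas~\ref{cone}, \ref{phi} and~\ref{reduction} give the following. Principle (1) is equivalent to the density of the image of $\Psi_1$ at all finite places. Principle (2) is equivalent to that of $\Psi_2$ at all finite places, and principle (3) to that of $\Psi_2$ over $\C$.

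If $f>h$ for some $B$, then (3) fails by Lemma~\ref{psitwo}, and hence so do (1) and (2). Otherwise Lemmas~\ref{psitwo} and~\ref{psione} give the stated conditions.
\end{proof}

\section{The solution of a problem by Kowalski}

By a \emph{Ribet surface} we mean an extension of a CM elliptic curve by $\Gm$ which is not isogenous to the product.

\begin{thm}\label{cyclic}
Let $G$ be a semi-abelian variety over a number field $K$. If $\Lambda$ is cyclic and $R$ is locally in $\Lambda$, then $R\in\Lambda+T(K)_{\mathrm{tors}}$. The conclusion $R\in\Lambda$ holds for all cyclic $\Lambda$, over all finite extensions of $K$, if and only if $G_{\bar K}$ contains no Ribet surface.
\end{thm}

In view of Kowalski's result on $\mathbb G_a$, a connected commutative algebraic group satisfies the principle for cyclic subgroups exactly when it contains neither $\mathbb G_a$ nor a Ribet surface.

\begin{lem}\label{surface}
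Let $G$ be a Ribet surface. For every sufficiently large prime $\ell$ that is inert in the CM field, there is a point $P\in G(\bar K)$ of infinite order such that a primitive $\ell$-th root of unity in $\Gm\subseteq G$ is locally in $\Z P$.
\end{lem}
\begin{proof}
Here $h=e=1$ and $f=0$. For the space of logarithms $V$, we have $\fz=0$ and $\fn\cong E$. The space $S$ is the line of skew elements of the imaginary quadratic field $D$. Lemma~\ref{ribet} gives a space of logarithms $H=V\oplus\Q y$ for which $\xi\mapsto\xi y$ is an isomorphism $\fn\to X$.

Let $z$ generate $L\cap Z$, and define a quadratic form $Q$ on $X$ by $\frac12\xi^2y=Q(\xi y)z$. By the description of $S$, it is a non-zero rational multiple of the norm form of $D$, after identifying $X$ with $D$. The admissible retractions over $\Q_\ell$ are given by
\[
r(y)=-w-Q(w)z,\qquad w\in X_\ell .
\]
Let $\ell$ be large and inert in $D$. Then $L_\ell=(L\cap X)_\ell\oplus\Z_\ell z$. Moreover $|Q(w)|_\ell=\|w\|^2$, where $\|\cdot\|$ is the norm with unit ball $(L\cap X)_\ell$.

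Put $P=\exp(y+z/\ell)$ and $R=\exp(z/\ell)$. The point $P$ has infinite order, since $y\notin V$. We have
\[
r(y+z/\ell)=-w+\bigl(1/\ell-Q(w)\bigr)z .
\]
If $\|w\|\leq1$, this is congruent to $z/\ell$ modulo $L_\ell$. If $\|w\|=\ell^j$ with $j\geq1$, its multiple by $\ell^j$ is congruent to $-\ell^jQ(w)z$, which has order $\ell^j$ in $Z_\ell/\Z_\ell z$. In both cases the subgroup it generates in $V_\ell/L_\ell$ contains $z/\ell$. So \eqref{local} holds for $R$ and $\Z P$ at $\ell$. It holds trivially at the other primes, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
If $G_{\bar K}$ contains a Ribet surface, Lemma~\ref{surface} gives a counterexample, because $\Z P$ contains no non-zero torsion point.

Let $R$ be locally in $\Lambda=\Z P$, and write $\bar P$ for the image of $P$ in $A$. We use Perucca's theorem \cite{Perucca} that conclusion (1) holds for cyclic subgroups of abelian varieties and of tori. Applying it to $A$ and subtracting a multiple of $P$, we may assume that $R\in T(K)$. Suppose that $\bar P$ has finite order $j$. Then almost all its reductions have order $j$, so $R$ is locally in the subgroup $\Z jP$ of $T(K)$, and $R\in\Lambda$. From now on $\bar P$ has infinite order.

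For a non-trivial character $\chi$ of $T_{\bar K}$, let $G_\chi$ be the push-out of $G$ along $\chi$, an extension of $A$ by $\Gm$. The point $\chi(R)$ is locally in the group generated by the image $P_\chi$ of $P$.

\emph{The point $R$ is torsion.} Otherwise some $\chi(R)$ has infinite order. Consider the space of logarithms for $G_\chi$ spanned by the periods, a logarithm of $P_\chi$, and a logarithm $x\in\Lie\Gm(\C)$ of $\chi(R)$. The substructure $Z+\Q x$ has no part of weight $-1$, so its weight $0$ part is a line in $Y$ killed by $\fn$. This line is not in $Y_0$, as there is no non-zero fixed vector. Hence $\dim Y_0\leq1$.

If $Y_0=\Q y\neq0$, choose $\xi$ with $\xi y\neq0$ and let $\mu$ vary; we see that $\Phi_0$ is onto. The same is trivially true if $Y_0=0$. By Lemmas~\ref{cone} and~\ref{phi}, $\chi(R)$ is the sum of a multiple of $P_\chi$ and a torsion point. Projecting to $A$ shows that this multiple is zero, a contradiction. The first assertion is proved.

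\emph{If $R\neq0$, then $G_{\bar K}$ contains a Ribet surface.} Let $H$ be spanned by $V$ and a logarithm of $P$. Fix a splitting $H=\Q y\oplus X\oplus Z$ over $\Q$, with $\Lie U=\fn\oplus\fz$. The Hodge structure $X_1=\fn y$ is non-zero. Indeed, otherwise the image of $y$ in $\Lie A(\C)$ would be a fixed vector, hence zero, and $\bar P$ would be torsion.

Take a character $\chi$ that is non-trivial on $R$, and write $\chi$ also for the induced map $Z\to\Q$. Principle (1) fails for the space of logarithms $H/\ker(\chi:Z\to\Q)$ of $G_\chi$. By Lemmas~\ref{cone} and~\ref{phi}, the corresponding map $(\mu,\Phi_0)$ does not have dense image over some $\Q_\ell$. In particular $Y_0\neq0$ for this space, that is, $\chi(\fz y)=0$. It follows that $\chi(\xi\xi'y)$ is symmetric in $\xi$ and $\xi'$, and depends only on $\xi y$ and $\xi'y$. So $Q_\chi(\xi y)=\frac12\chi(\xi^2y)$ is a quadratic form on $X_1$, and
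\[
\Phi_0(\mu,\xi)(y)=\mu(w)+tQ_\chi(w),\qquad w=\xi y,
\]
where $t$ is the scalar giving $\mu$ in weight $-2$.

If $Q_\chi$ vanishes on a line in $X_{1,\ell}$, this function of $w$ is onto for every $\mu$ that is non-zero on that line. If $Q_\chi$ is non-degenerate of dimension at least $4$, it represents every element of $\Q_\ell$; completing the square, we see that the function is onto whenever $t\neq0$. Both cases would give a dense image. As $\dim X_1$ is even, we conclude that $\dim X_1=2$ and $Q_\chi\neq0$.

The characters that are non-trivial on $R$ generate the character group, so $\fz y=0$. Hence $(\xi y,\xi'y)\mapsto\xi\xi'y$ defines a non-zero morphism of Hodge structures $\mathrm{Sym}^2X_1\to Z$, with image $\fn X_1$. Now $X_1$ is the homology of an elliptic curve, and the morphisms $\mathrm{Sym}^2X_1\to\Q(1)$ correspond to the skew elements of its endomorphism algebra. So the curve has CM and $\fn X_1$ is a line.

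The subspace $X_1\oplus\fn X_1$ of $V$ is stable under $\M$. It is therefore the homology of a semi-abelian subvariety of $G_{\bar K}$, an extension of a CM elliptic curve by $\Gm$. This extension is not isogenous to the product, because $\fn X_1\neq0$.
\end{proof}

\end{document}
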